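\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\length}{length}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\et}{\text{\it \'et}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[lem]{Conjecture}

\begin{document}

\title[On a conjecture of Nisnevich]{On a conjecture of Nisnevich in dimension four and in large rank}
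\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A theorem of G.~Harder from 1967~\cite[Satz 3.3]{Har} says that a generically quasi-split simply connected group over
a Dedekind domain has no non-trivial Zariski torsors. I.~Panin and A.~Stavrova strengthened it as follows.

\begin{thm}\cite[Theorem 1.2]{PS}\label{th:PS}
Over a Dedekind domain, every generically trivial torsor under a generically strictly isotropic simply connected
semisimple group is trivial.
\end{thm}

They applied this to the conjecture of Nisnevich, which predicts the same conclusion for strictly isotropic reductive
groups over $R_u$, where $R$ is a regular local ring and $u$ is a regular parameter. Theorem~\ref{th:PS} makes no
assumption on ramification, but $R_u$ is a Dedekind domain only when $\dim R\le 2$. The purpose of this paper is to treat
regular local rings of higher dimension, again with arbitrary ramification.

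A torsor over a domain is {\it generically trivial} if it is trivial over the fraction field. A torsor over a ring $A$ is
{\it pointwise trivial} if it is trivial over the residue field of every prime of $A$.
Projective modules are always finitely generated.

We prove the following.

\begin{thm}\label{th:main}
Let $R$ be a regular local ring of dimension $d$ with fraction field $L$. Let $u_1,\ldots,u_t$, $t\ge 1$, be part of a
regular system of parameters of $R$, and set $f=u_1\cdots u_t$. Let $G$ be a split reductive group. The map
$$
H^1_{\et}(R_f,G)\to H^1_{\et}(L,G)
$$
has trivial kernel in each of the following cases:
\begin{enumerate}
\item $d\le 4$;
\item $R=R_0[[x_1,\ldots,x_n]]$, where $R_0$ is a complete regular local ring of dimension $\le 4$ containing
$u_1,\ldots,u_t$;
\item $2\in R^\times$, every irreducible component of the root system of $G$ has rank $\ge d$, and these components
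are of classical type if $d\ge 6$.
\end{enumerate}
\end{thm}

Cases (1) and (2) allow any residue field, including finite and imperfect fields of characteristic $2$.
Taking $t=1$ in case (1) gives the next statement.

\begin{cor}\label{cor:main}
The Nisnevich conjecture holds for all split reductive groups over all regular local rings of dimension $\le 4$.
In particular, it holds for all reductive groups over strictly Henselian regular local rings of dimension $\le 4$.
\end{cor}

Case (1) rests on a three-dimensional form of Harder's theorem, which needs no regularity.

\begin{thm}\label{th:three}
Let $A$ be a Noetherian ring of dimension $\le 3$, and let $G$ be a split simply connected simple group.
Every pointwise trivial $G$-torsor over $A$ is induced from an $\SL_2$-torsor or from an $\SL_3$-torsor.
In particular, it is trivial if all projective $A$-modules are free.
\end{thm}

The closest earlier result is due to Y.~Li~\cite{Li}, who proved case (1) with $t=1$ and $d=4$ for vector bundles in mixed
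characteristic; the symplectic groups follow from that case. We use his theorem as an input.
Case (3) uses A.~Tursunbaev's theorem on Witt groups of regular local rings~\cite{Tur}. Both are recent preprints, and we state
what we take from them in Theorem~\ref{th:inputs}. The patching argument of Section~\ref{sec:harder} is an inductive form of the
proof of Theorem~\ref{th:PS} in~\cite{PS}. The transitivity statement that it needs is of the kind that underlies the stability theorems of
Stein and Plotkin~\cite{Ste,Plo}. For smooth affine varieties over a field and $G$ of type $G_2$, reductions to
$\SL_3$ were studied by homotopical methods in~\cite{AHW}.

We do not settle the Nisnevich conjecture in general. Non-split groups are not treated here, and in dimension $\ge 5$ we
obtain only cases (2) and (3).

\section{Harder's theorem in higher dimension}\label{sec:harder}

In this section $G$ is a split simply connected simple group over $\ZZ$. We fix a split maximal torus and two opposite Borel subgroups
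$B,B^-$ containing it. Let $\Delta=\{\alpha_1,\ldots,\alpha_l\}$ be the simple roots in Bourbaki's numbering, and let $W$ be the Weyl group.
For a ring $C$, let $E(C)\subseteq G(C)$ be the subgroup generated by all root elements $x_\beta(c)$, $c\in C$.

Fix $\alpha\in\Delta$. Let $P\supseteq B$ be the parabolic subgroup whose Levi subgroup has simple roots $\Delta\setminus\{\alpha\}$, and
let $H$ be the derived group of this Levi subgroup. It is split and simply connected. The kernel of the fundamental weight
$\varpi_\alpha\colon P\to\Gm$ is $P'=U_P\rtimes H$, where $U_P$ is the unipotent radical of $P$. Set
$$
Y=G/P'.
$$
This is a smooth quasi-affine scheme, and a $\Gm$-torsor over $G/P$.

Let $W^P$ be the set of shortest representatives of $W/W_P$. The flag scheme $G/P$ is the disjoint union of the locally closed cells
$X_w=B^-wP/P$, $w\in W^P$, and $X_w$ has codimension $\ell(w)$. We first put an arbitrary point of $G/P$ in general position with respect to
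these cells.

\begin{lem}\label{lem:position}
Let $C$ be a Noetherian ring. Every $E(C)$-orbit in $(G/P)(C)$ contains a point $y$ with the following property:
if $p\in\Spec C$ and $y(p)\in X_w$, then $\hgt p\ge\ell(w)$.
\end{lem}
\begin{proof}
For $y\in(G/P)(C)$ and $w\in W^P$ set
$$
\delta_y(w)=\ell(w)-\min\{\hgt p\mid y(p)\in X_w\},
$$
with $\delta_y(w)=-\infty$ if there is no such $p$. We want to achieve $\delta_y\le 0$.

Let $\beta$ be a simple root and $s$ the corresponding reflection. An orbit of $s$ in $W/W_P$ is either a single element or a pair
$\{v,w\}\subseteq W^P$ with $w=sv$ and $\ell(w)=\ell(v)+1$. In both cases the union of the corresponding cells is an orbit of the
parabolic subgroup generated by $B^-$ and the root subgroup of $\beta$. So this union is locally closed and stable under $x_\beta$.
For a pair $\{v,w\}$ we have $B^-sB^-\cdot X_w=X_v$ on geometric points, and $x_\beta(c)\in B^-sB^-$ for $c\ne 0$. Hence for each
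geometric point $z$ of $X_v\cup X_w$ there is at most one scalar $c$ such that $x_\beta(c)z\in X_w$.

Let $p_1,\ldots,p_k$ be the minimal elements of the sets $y^{-1}(X_v\cup X_w)$, taken over all pairs $\{v,w\}$. Number them so that
$p_j\not\subseteq p_i$ for $j<i$. There is at most one bad value of $c$ in each residue field $\kappa(p_i)$, and some $c\in C$ avoids all of them.
Indeed, if $c$ is good at $p_1,\ldots,p_{i-1}$ and bad at $p_i$, add to it an element of $\bigcap_{j<i}p_j$ that is not in $p_i$.
Set $y'=x_\beta(c)y$.

Let $h$ be the least height of a prime in $y^{-1}(X_v\cup X_w)=y'^{-1}(X_v\cup X_w)$. A prime that $y'$ sends to $X_w$ is not minimal in
this set, so its height is at least $h+1$. Therefore
\begin{equation}\label{eq:delta}
\delta_{y'}(v),\ \delta_{y'}(w)\ \le\ \ell(v)-h=\max\{\delta_y(v),\,\delta_y(w)-1\}.
\end{equation}
On the one-element orbits of $s$ we have $\delta_{y'}=\delta_y$.

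Now choose $y$ in the given $E(C)$-orbit as follows. First make $\mu=\max\delta_y$ as small as possible, and suppose that $\mu>0$.
Next make the least length $\lambda$ of an element of $\delta_y^{-1}(\mu)$ as large as possible. Finally make the number of elements
of length $\lambda$ in $\delta_y^{-1}(\mu)$ as small as possible. Let $w_1$ be one of them. Since $\delta_y(1)\le 0$, we have $w_1\ne 1$, so
there is a simple reflection $s$ with $\ell(sw_1)<\ell(w_1)$. Form $y'$ using this $s$.

By~\eqref{eq:delta} we have $\delta_{y'}\le\mu$, and $\delta_{y'}$ can take the value $\mu$ on a pair only if $\delta_y$ takes it on the shorter
member of that pair. So every element of $\delta_{y'}^{-1}(\mu)$ of length $\le\lambda$ already lies in $\delta_y^{-1}(\mu)$, while
$\delta_{y'}(w_1)<\mu$. This contradicts the choice of $y$.
\end{proof}

Let $n\ge 2$. We call the root $\alpha$ {\it $n$-admissible} if there is a subset $J\subseteq\Delta$ that contains all vertices of the Dynkin diagram
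at distance $\le n-2$ from $\alpha$, and satisfies one of the following conditions:
\begin{itemize}
\item $J$ has type $A_m$ with $m\ge n$, and $\alpha$ is an end of $J$;
\item $J$ has type $C_m$ with $2m\ge n+1$, and $\alpha$ is the end of $J$ that is a short root.
\end{itemize}

We will use the following standard fact twice. Let $K=V\rtimes K_0$, where $V$ has a finite $K$-stable filtration whose quotients
are vector groups with linear action of $K$. Then every $K$-torsor over an affine scheme reduces to $K_0$, since the successive
obstructions lie in the first cohomology of quasi-coherent sheaves; cf.~\cite[Exp. XXVI, \S 2]{SGA3}.

\begin{lem}\label{lem:trans}
If $\alpha$ is $n$-admissible and $C$ is a Noetherian ring of dimension $\le n-1$, then $E(C)$ acts transitively on $Y(C)$.
\end{lem}
\begin{proof}
Let $Q=U_Q\rtimes L_Q$ be the parabolic subgroup containing $B^-$ whose Levi subgroup $L_Q$ has simple roots $J$. Let $M$ be the derived
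group of $L_Q$. The $Q$-orbit $\Omega\cong Q/(Q\cap P)$ of the base point is open in $G/P$, and it contains $X_w$ for all $w\in W_J\cap W^P$.

Take $y\in Y(C)$, and let $\bar y$ be its image in $(G/P)(C)$. By Lemma~\ref{lem:position} we may assume that $\bar y$ meets only cells
$X_w$ with $\ell(w)\le n-1$. The simple reflections occurring in a reduced word for $w\in W^P\setminus\{1\}$ form a connected
subdiagram containing $\alpha$, as otherwise $w$ would not be the shortest element of $wW_P$. If $\ell(w)\le n-1$, this subdiagram lies within
distance $n-2$ of $\alpha$, and so $w\in W_J$. Thus $\bar y\in\Omega(C)$.

We have $Q\cap P=(U_Q\cap P)\rtimes(L_Q\cap P)$, and the usual filtration of $U_Q$ induces a filtration of $U_Q\cap P$ as above.
Hence the $(Q\cap P)$-torsor obtained by pulling back $Q\to\Omega$ along $\bar y$ reduces to $L_Q\cap P$. This means that $\bar y$ lifts to a $C$-point of
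$$
Q/(L_Q\cap P)=U_Q\times L_Q/(L_Q\cap P).
$$
Since $U_Q(C)\subseteq E(C)$, we may assume that $\bar y$ lies in $L_Q/(L_Q\cap P)=M/(M\cap P)$.

The group $M$ is $\SL_N$ with $N=m+1$, or $\Sp_N$ with $N=2m$, and $\varpi_\alpha$ restricts to the highest weight of its standard
representation. So the preimage of $M/(M\cap P)$ in $Y$ is $M/(M\cap P')=\mathbb A^N\setminus\{0\}$, and $y$ is a unimodular vector of length
$N\ge n+1\ge\dim C+2$. The elementary subgroup of $\SL_N(C)$ is transitive on such vectors by Bass's stable range theorem~\cite[Ch. V, \S 3]{Bass}.
For even $N$, the orbit of the first basis vector under the elementary symplectic group is the same~\cite[Lemma 5.5]{VS}.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\alpha$ be $n$-admissible, and let $A$ be a Noetherian ring of dimension $\le n$. Every pointwise trivial $G$-torsor $\cE$
over $A$ is induced from a pointwise trivial $H$-torsor.
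\end{lem}
\begin{proof}
It is enough to find a section of the smooth quasi-affine $A$-scheme $Y_\cE=\cE/P'$. Such a section reduces $\cE$ to $P'$, and hence to $H$.
The resulting $H$-torsor is pointwise trivial, because $G(k)$ is transitive on $Y(k)$ for every field $k$ by Lemma~\ref{lem:trans}.

We argue by induction on $\dim A$, starting from the zero ring. Since $\cE$ is smooth and pointwise trivial, it is trivial over the
Artinian ring $\prod_pA_p$, where $p$ runs over the minimal primes. So there is $s\in A$, lying in no minimal prime, such that $\cE$ is trivial over $A_s$.
Fix a trivialization. Let $\hat A$ be the $s$-adic completion of $A$, and let $C=\hat A_s$. The square of rings
\begin{equation*}
\xymatrix@R=15pt@C=20pt{
A\ar[r]\ar[d]&A_{s}\ar[d]\\
\hat A\ar[r]&C
}
\end{equation*}
is Cartesian. The ring $\hat A$ is Noetherian of dimension $\le n$, and all its maximal ideals contain $s$. Hence $\dim C\le n-1$.

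By induction $Y_\cE$ has a section over $A/sA$. As $Y_\cE$ is smooth and quasi-affine, this section lifts to $\hat y\in Y_\cE(\hat A)$.
Our trivialization identifies $Y_\cE$ with $Y$, and the affine group scheme $\cG=\Aut(\cE)$ with $G$, over $A_s$ and over $C$.
Let $y_0$ be the base point of $Y$. By Lemma~\ref{lem:trans} we have in $Y(C)$
$$
\hat y=\varepsilon y_0,\qquad \varepsilon=x_{\beta_1}(c_1)\cdots x_{\beta_k}(c_k),\quad c_i\in C.
$$

We approximate $\varepsilon$ using Quillen's dilation argument~\cite{Q}. Let $z=(z_1,\ldots,z_k)$ be variables, and set
$$
h(z)=\varepsilon\cdot\bigl(x_{\beta_1}(c_1-z_1)\cdots x_{\beta_k}(c_k-z_k)\bigr)^{-1}\in\cG(C[z]).
$$
Since $h(0)=1$, this defines a point of $\cG$ over $\hat A\times_CC[z]$. That ring is the direct limit of copies of $\hat A[z]$ along the maps
$z_i\mapsto sz_i$. As $\cG$ is finitely presented, $h(s^Nz)$ comes from $\cG(\hat A[z])$ for some $N$. Write $c_i=a_i+s^Nb_i$ with $a_i\in A_s$ and
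$b_i\in\hat A$. Then $\varepsilon=g\varepsilon'$, where $g=h(s^Nb_1,\ldots,s^Nb_k)$ is the image of some $\hat g\in\cG(\hat A)$, and
$\varepsilon'=\prod_ix_{\beta_i}(a_i)\in E(A_s)$.

The sections $\hat g^{-1}\hat y\in Y_\cE(\hat A)$ and $\varepsilon'y_0\in Y_\cE(A_s)$ agree over $C$. They define an $A$-point of
$\Spec\Gamma(Y_\cE,\mathcal O)$. This point lies in the open subscheme $Y_\cE$, since $\Spec\hat A$ and $\Spec A_s$ cover $\Spec A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
The following roots are $3$-admissible.
$$
\begin{array}{c|c|c|c|c}
G&\alpha&J&\text{type of }J&H\\ \hline
A_l,\ l\ge 3&\alpha_1&\alpha_1,\alpha_2,\alpha_3&A_3&A_{l-1}\\
B_l,\ l\ge 3&\alpha_l&\alpha_l,\alpha_{l-1}&C_2&A_{l-1}\\
C_l,\ l\ge 2&\alpha_1&\Delta&C_l&C_{l-1}\\
D_l,\ l\ge 4&\alpha_l&\alpha_l,\alpha_{l-2},\alpha_{l-1}&A_3&A_{l-1}\\
E_l,\ l=6,7,8&\alpha_2&\alpha_2,\alpha_4,\alpha_3&A_3&A_{l-1}\\
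F_4&\alpha_4&\alpha_4,\alpha_3,\alpha_2&C_3&B_3
\end{array}
$$
Repeated use of Lemma~\ref{lem:reduce} proves the theorem for all types except $G_2$.

Let $G=\Aut(\mathbb O)$, where $\mathbb O$ is Zorn's split octonion algebra. As a quadratic space, $\mathbb O=\langle e,e'\rangle\perp\HH^3$, where
$e,e'$ are the diagonal idempotents and $\HH$ is the hyperbolic plane. The stabilizer of $1=e+e'$ in $\SO(\mathbb O)$ is the split group $\SO_7$, and the
inclusion $G\subseteq\SO_7$ lifts to $\Spin_7$. Let $\cE$ be a pointwise trivial $G$-torsor. By the case $B_3$, the induced $\Spin_7$-torsor reduces
to the subgroup $\SL_3$, which acts on $\HH^3$ and fixes $e$ and $e'$. Hence the octonion algebra corresponding to $\cE$ has an element of norm $0$ and trace $1$.
Such an algebra is the Zorn algebra of a projective module of rank $3$ with trivialized determinant~\cite[\S 3]{Pet}. That is, $\cE$ is induced from an $\SL_3$-torsor.
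\end{proof}

\section{Nisnevich conjecture}

The conjecture appeared in~\cite[Conjecture 1.3]{Nis}. We give it in the form that is now usual. A reductive group is {\it strictly isotropic}
if it has a parabolic subgroup whose image in each simple factor of each geometric fibre of the adjoint group is proper. Split groups have this property.

\begin{conj}\label{conj:nis}
Let $(R,m)$ be a regular local ring, let $u\in m\setminus m^2$, and let $G$ be a strictly isotropic reductive $R$-group. Then every generically trivial
$G$-torsor over $R_u$ is trivial. In particular, $H^1_{Zar}(R_u,G)=1$.
\end{conj}

Nisnevich treated quasi-split groups in dimension $2$. For rings containing a field the conjecture is a theorem of Fedorov~\cite{Fed} and
\v{C}esnavi\v{c}ius~\cite{Ces}, and Fedorov showed that the isotropy assumption cannot be dropped. In mixed characteristic there are results
for rings that are geometrically regular over a Dedekind ring containing $u$; see~\cite{Ces,GL}. Panin and Stavrova~\cite{PS} proved it for simply connected
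groups in dimension $2$, and treated constant simply connected groups over $3$-dimensional rings that are essentially smooth over a discrete valuation ring
with perfect residue field. The related Grothendieck--Serre conjecture was recently proved for all unramified rings by Liu~\cite{Liu}, and for quasi-split groups
over all rings of dimension $2$ by Guo~\cite{Guo}.

For $G=\GL_n$ the conjecture is a question of Quillen~\cite{Q}. Rao~\cite{Rao} asked the same question for a product of several regular parameters.
These are the two results about regular local rings that we use.

\begin{thm}\label{th:inputs}
Let $(R,m)$ be a regular local ring with fraction field $L$.
\begin{enumerate}
\item[(a)] If $\dim R\le 4$ and $u\in m\setminus m^2$, then all projective $R_u$-modules are free.
\item[(b)] If $2\in R^\times$, then the map of Witt groups $W(R)\to W(L)$ is injective.
\end{enumerate}
\end{thm}

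Part (a) is due to Bhatwadekar--Rao and Popescu~\cite{BR,Pop} if $R$ contains a field, to Gabber~\cite{Gab} if $\dim R\le 3$, and to
Li~\cite[Theorem 1.1]{Li} in the remaining case. Part (b) is~\cite[Corollary 6.3]{Tur}.

We first extend both parts to several parameters. The next lemma is a global form of Gabber's theorem; compare~\cite{Gab,Swan,Rao}.
We include a proof, which uses an infinite sequence of elementary modifications in the manner of Langton~\cite{Lan}.

\begin{lem}\label{lem:extend}
Let $A$ be a regular domain of dimension $\le 3$, and let $0\ne u\in A$. Assume that $\bar A=A/uA$ is a regular domain over which all projective modules are free.
Then every projective $A_u$-module $V$ is the localization of a projective $A$-module.
\end{lem}
\begin{proof}
By formal patching we may replace $A$ with its $u$-adic completion, which is again a regular domain of dimension $\le 3$. So all maximal ideals contain $u$.
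We use induction on the rank of $V$, which we may assume to be positive.

For a finitely generated torsion-free $\bar A$-module $K$, the double dual $K^{**}$ is projective, and $e(K)=\length(K^{**}/K)$ is finite.
Call a finitely generated reflexive $A$-submodule $M\subseteq V$ with $M_u=V$ a {\it lattice}. Lattices exist. A lattice is free at all primes of height $\le 2$, and
$\bar M=M/uM$ is torsion-free over $\bar A$. Call $M$ {\it minimal} if $e(\bar M)$ is as small as possible.

Suppose that we are given a minimal lattice $M_0$ and a surjection $\phi_0\colon\bar M_0^{**}\to F$ onto a projective $\bar A$-module.
We construct a sequence of such pairs $(M_i,\phi_i)$ with the same $F$. Set
$$
Q_i=\phi_i(\bar M_i),\qquad K_i=\ker(\bar M_i\to Q_i),\qquad M_{i+1}=\ker(M_i\to Q_i).
$$
Then $Q_i^{**}=F$ and $K_i^{**}=\ker\phi_i$, so $e(\bar M_i)=e(K_i)+e(Q_i)$. The module $M_{i+1}$ is a lattice, since $Q_i$ has no associated prime other than $uA$.
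There is an exact sequence
$$
0\to Q_i\xrightarrow{\ u\ }\bar M_{i+1}\to K_i\to 0.
$$
It gives a left exact sequence $0\to F\to\bar M_{i+1}^{**}\to K_i^{**}$. If $D$ is the cokernel of the last map, then
$$
e(\bar M_{i+1})=e(Q_i)+e(K_i)-\length D.
$$
By minimality $D=0$, and $M_{i+1}$ is minimal. As $K_i^{**}$ is projective, we can choose a retraction $\phi_{i+1}\colon\bar M_{i+1}^{**}\to F$.

With this choice $Q_i\subseteq Q_{i+1}\subseteq F$, and the first inclusion is the map $M_i/M_{i+1}\to M_{i+1}/M_{i+2}$ induced by $u$.
Choose $j$ such that $Q_i=Q_j$ for all $i\ge j$. Then the sequences
$$
0\to M_j/M_{j+k}\xrightarrow{\ u\ }M_j/M_{j+k+1}\to Q_j\to 0
$$
are exact. So $u$ is a non-zero-divisor on $N=\varprojlim_kM_j/M_{j+k}$, and $N/u^kN=M_j/M_{j+k}$. Since $M_j$ is complete, $M_j\to N$ is surjective.
We obtain an exact sequence
\begin{equation}\label{eq:ray}
0\to M'\to M_j\to N\to 0,\qquad N/uN=Q_j\supseteq Q_0,\qquad M'/uM'=K_j.
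\end{equation}

We use this construction twice. First take any minimal $M_0$. The module $\bar M_0^{**}$ is free, so we can choose $\phi_0$ with kernel of rank one.
In~\eqref{eq:ray}, the projective dimension of $N$ over $A$ equals that of $Q_j$ over $\bar A$, which is at most $1$. Hence $M'$ is free at all primes of height $\le 2$.
At primes of height $3$ it has depth $\ge 2$, since $K_j$ is torsion-free. So $M'$ is reflexive of rank one, and therefore invertible. It follows that
$K_j=K_j^{**}=\ker\phi_j$. Thus $\bar M_j$ contains a direct summand $K_j$ of $\bar M_j^{**}$ of rank one.

Now start again from this minimal lattice, taking for $\phi_0$ a projection onto that summand. This time $Q_0=F$ is invertible. So in the new
sequence~\eqref{eq:ray} we have $N/uN=F$, and $N$ is an invertible $A$-module. Hence $V\cong N_u\oplus M'_u$, and the induction hypothesis applies to $M'_u$.
\end{proof}

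From now on $R$, $L$, $d$ and $f=u_1\cdots u_t$ are as in Theorem~\ref{th:main}. Note that $\dim R_f\le d-1$ and $\Pic R_f=0$. All projective
$R_f$-modules are stably free, because finitely generated $R$-modules have finite free resolutions.

\begin{lem}\label{lem:free}
If $d\le 4$, then all projective $R_f$-modules are free.
\end{lem}
\begin{proof}
We use induction on $t$, for all $R$ at once. The case $t=1$ is Theorem~\ref{th:inputs}(a). For $t\ge 2$ set $A=R_{u_1\cdots u_{t-1}}$. Then $\dim A\le 3$.
By induction all projective modules over $A$ and over $A/u_tA=(R/u_tR)_{u_1\cdots u_{t-1}}$ are free. Apply Lemma~\ref{lem:extend} with $u=u_t$.
\end{proof}

We write $W^+$ and $W^-$ for the Witt groups of symmetric and of skew-symmetric spaces.

\begin{lem}\label{lem:witt}
If $2\in R^\times$, then the maps $W^\pm(R_f)\to W^\pm(L)$ are injective.
\end{lem}
\begin{proof}
We again use induction on $t$, now starting from $t=0$, $f=1$. In that case the claim for $W^+$ is Theorem~\ref{th:inputs}(b), and $W^-(R)=0$ since $R$ is local.
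Let $t\ge 1$, and set $A=R_{u_1\cdots u_{t-1}}$ and $u=u_t$. The rings $A$ and $A/uA$ are regular of finite dimension. So Balmer's localization sequence~\cite{Bal}
and Gille's d\'evissage~\cite{Gil} give an exact sequence
$$
W^\pm(A)\to W^\pm(A_u)\xrightarrow{\ \partial\ }W^\pm(A/uA),
$$
which is compatible with localization of $A$. Let $\xi\in W^\pm(A_u)$ vanish over $L$. Localizing at the prime $uA$, we see that $\partial\xi$ vanishes over the
fraction field of $A/uA$. So $\partial\xi=0$ by induction. Then $\xi$ comes from a class in $W^\pm(A)$ that vanishes over $L$, and this class is zero by induction.
\end{proof}

\begin{lem}\label{lem:sc}
Let $G$ be a split reductive group, and let $G^{sc}$ be the simply connected cover of its derived group. Every generically trivial $G$-torsor $\cE$ over $R_f$
is induced from a pointwise trivial $G^{sc}$-torsor.
\end{lem}
\begin{proof}
Choose a central extension $1\to S\to\tilde G\to G\to 1$, where $S$ is a split torus and $\tilde G$ is split reductive with derived group $G^{sc}$.
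Since $R_f$ is regular, $H^2_{\et}(R_f,S)\to H^2_{\et}(L,S)$ is injective. So $\cE$ lifts to a $\tilde G$-torsor, which is generically trivial by Hilbert's Theorem 90.
The torus $\tilde G/G^{sc}$ is split and $\Pic R_f=0$, so this lift reduces to a $G^{sc}$-torsor $\cE'$. The map $\tilde G(L)\to(\tilde G/G^{sc})(L)$ is surjective,
as one sees on a split maximal torus. Hence $\cE'$ is generically trivial.

Let $B$ be a Borel subgroup of $G^{sc}$, and let $p$ be a prime of $R_f$. The regular local ring at $p$ is dominated by a valuation ring of $L$ with residue field
$\kappa(p)$. The proper scheme $\cE'/B$ has an $L$-point, so it has a $\kappa(p)$-point. Since $B$-torsors over a field are trivial, $\cE'$ is trivial over $\kappa(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $A=R_f$. By Lemma~\ref{lem:sc} it suffices to show that a pointwise trivial torsor $\cE$ over $A$ under a simple factor of $G^{sc}$ is trivial.
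So we assume that $G$ is simple and simply connected.

{\it Case (1).} Here $\dim A\le 3$, and we apply Theorem~\ref{th:three} and Lemma~\ref{lem:free}.

{\it Case (2).} We may assume that $n\ge 1$. Let $m_0$ be the maximal ideal of $R_0$. The localization $R_1$ of $R$ at the prime $m_0R$ is regular of dimension
$\le 4$, and $u_1,\ldots,u_t$ is part of a regular system of parameters of $R_1$. By case (1) the torsor $\cE$ is trivial over $(R_1)_f$, and hence over $R_{fg}$ for some
$g\in R\setminus m_0R$. Make a change of variables $x_i\mapsto x_i+x_n^{N_i}$, $i<n$, after which $g$ is non-zero modulo $(m_0,x_1,\ldots,x_{n-1})$.
By Weierstrass preparation we may assume that $g$ is a distinguished polynomial in $R'[x_n]$, where $R'=R_0[[x_1,\ldots,x_{n-1}]]$.

The flat map $R'_f[x_n]\to R_f$ is an isomorphism modulo $g$. By formal patching, $\cE$ descends to a torsor over $R'_f[x_n]$ that is trivial away from $g=0$.
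As $g$ is monic, this torsor extends to $\mathbb P^1_{R'_f}$ so as to be trivial along the section at infinity. Over any ring, a torsor on $\mathbb P^1$ under a strictly
isotropic reductive group that is trivial at infinity is trivial on $\mathbb A^1$~\cite[Theorem 4.2]{CF}. Hence $\cE$ is trivial.

{\it Case (3).} By case (1) we may assume that $d\ge 5$. Let $l\ge d$ be the rank of $G$.

If $G$ has type $E_l$, then $d=5$ and $\dim A\le 4$. The root $\alpha_1$ is $4$-admissible, with $J=\{\alpha_1,\alpha_3,\alpha_4,\alpha_5\}$.
Lemma~\ref{lem:reduce} reduces us to type $D_{l-1}$, and $l-1\ge d$. So we may assume that $G$ is classical.

In type $A_l$, the torsor $\cE$ is given by a stably free module of rank $l+1>\dim A$ with trivialized determinant. This module is free by Bass's cancellation
theorem~\cite[Ch. IV, \S 3]{Bass}, so $\cE$ is trivial.

In types $B_l$, $C_l$ and $D_l$, let $V_0$ be the split symmetric or skew-symmetric space of Witt index $l$ on which $G$ acts, and let $V$ be its twist by $\cE$.
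By Lemma~\ref{lem:witt} the spaces $V$ and $V_0$ have the same Witt class. They have the same rank, and all projective $A$-modules are stably free. Therefore
$$
V\perp\HH^r\cong V_0\perp\HH^r
$$
for some $r\ge 0$. Suppose that $r\ge 1$. The right-hand side is the split space of Witt index $k=l+r\ge d+1$. For the corresponding group of type $B_k$, $C_k$ or $D_k$,
the root $\alpha_1$ is $d$-admissible with $J=\{\alpha_1,\ldots,\alpha_{k-1}\}$, and $Y$ is the scheme of unimodular isotropic vectors. By Lemma~\ref{lem:trans},
the isometry class of $v^\perp/Av$ is the same for all such vectors $v$. Hence we can replace $r$ with $r-1$. By induction $V\cong V_0$.

In type $C_l$ this means that $\cE$ is trivial. In types $B_l$ and $D_l$ the induced $\SO(V_0)$-torsor is trivial, since $V_0$ has an isometry of determinant $-1$.
So $\cE$ is induced from the central subgroup $\mu_2\subseteq\Spin(V_0)$, and hence from a split maximal torus. As $\Pic A=0$, the torsor $\cE$ is trivial.
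\end{proof}

\end{document}
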